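\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{lmodern}

\newcommand{\df}[1]{\mathrm{df}(#1)}
\newcommand{\scc}{\operatorname{scc}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Covers of weak snarks]{Perfect matching covers and short
cycle covers\\ of weak snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A snark is weak if the suppression of one of its edges produces
a $3$-edge-colourable graph, and strong otherwise. We prove that
every weak snark can be covered with five perfect matchings and
has a cycle cover of length at most $4/3\cdot m+1$, where $m$ is
the number of edges. Both bounds are sharp. A connected cubic
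counterexample to Berge's conjecture, or to the $7/5$-conjecture
of Alon and Tarsi, must therefore be a strong snark. We show
that all snarks of colouring defect at most $5$ are weak, so
both bounds, which Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and
\v{S}koviera obtained for defect $3$, hold up to defect $5$. The
bound for cycle covers fails for defect $6$. We also prove that
four perfect matchings cover a weak snark once an end of a
non-suppressible edge is inflated to a triangle. As a
consequence, the criterion of these authors for graphs built
from the Petersen graph to have perfect matching index $5$
extends to graphs built from an arbitrary weak snark. Finally,
four perfect matchings cover every cyclically $4$-edge-connected
snark in which some cycle-separating $4$-edge-cut has two
$3$-edge-colourable sides.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Several well-known conjectures on covering the edges
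of a graph are easy for $3$-edge-colourable cubic graphs and
open for \emph{snarks}, the $2$-connected cubic graphs with no
$3$-edge-colouring. One way to approach them is to start with
snarks that a small change makes colourable. In this paper the
change is the suppression of a single edge, and the conjectures
are those of Berge and of Alon and Tarsi.

\textbf{Berge's conjecture.} The \emph{perfect matching index}
$\pi(G)$ of a bridgeless cubic graph $G$ is the least number of
perfect matchings whose union is $E(G)$. It equals $3$ precisely
when $G$ is $3$-edge-colourable, and it equals $5$ for the
Petersen graph $Pg$. Berge conjectured that it never
exceeds~$5$. The Petersen colouring conjecture, which would have
implied this, has recently been disproved \cite{P,GJMMMU}.
Sun~\cite{Sun} verified Berge's conjecture for cubic graphs with
a circuit that misses only one vertex, and for those with a
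$2$-factor consisting of two circuits. For graphs having a
$2$-factor with two odd circuits and any number of even ones,
Sun and Wang~\cite{SW} proved that $\pi(G)\le 11$.

\textbf{The 7/5-conjecture.} Let $\scc(G)$ be the least total
length of a collection of cycles covering all $m$ edges of a
bridgeless graph $G$. Alon and Tarsi~\cite{AT} conjectured that
$\scc(G)\le 7/5\cdot m$. A cubic graph always has
$\scc(G)\ge 4/3\cdot m$, with equality if $\pi(G)\le 4$
\cite[Theorem~3.1]{S}. The Petersen graph has
$\scc(Pg)=21=4/3\cdot m+1=7/5\cdot m$.

\textbf{Colouring defect and weak snarks.} The \emph{colouring
defect} $\df{G}$ is the least number of edges missed by the
union of three perfect matchings of $G$. Steffen~\cite{S} showed
that snarks have defect at least $3$, and verified Berge's
conjecture for cyclically $4$-edge-connected cubic graphs of
defect $3$ or~$4$. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela, and
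\v{S}koviera \cite{KMNS-Berge} proved that every snark of defect
$3$ has $\pi\le5$, and that $Pg$ is the only cyclically
$4$-edge-connected one with $\pi=5$. In
\cite[Theorem~6.10]{KMNS} they described all snarks of defect
$3$ with $\pi=5$: these arise from $Pg$ by inserting colourable
graphs into edges and substituting vertices with colourable
quasi-bipartite graphs, in both cases outside a fixed hexagon.
They deduced that $\scc(G)\le 4/3\cdot m+1$ for every snark of
defect~$3$ \cite[Theorem~7.2]{KMNS}.

An edge $e$ of a snark $G$ is \emph{non-suppressible} if the
cubic graph $G\sim e$ homeomorphic to $G-e$ is
$3$-edge-colourable. A snark with such an edge is \emph{weak};
the remaining snarks are \emph{strong} \cite{J}. Snarks of
defect $3$ are weak, and so are the snarks in both classes
treated by Sun. Two further results on weak snarks require an
additional hypothesis. The bound $4/3\cdot m+1$ holds if a
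non-suppressible edge lies on a pentagon
\cite[Theorem~7.3]{KMNS}, and Liu, Hao, Luo, and Zhang
\cite[Theorem~1.5]{LHLZ} obtained $4/3\cdot m+2$ under a
condition on alternating paths. Conjecture~1 of \cite{KMNS}
predicts that every nontrivial weak snark other than $Pg$ has
perfect matching index $4$.

\textbf{Main results.} We establish the conjectures of Berge and
of Alon and Tarsi for all weak snarks, with no assumption on
connectivity, girth, or defect. Theorems~\ref{thm:berge}
and~\ref{thm:scc} state that every weak snark $G$ satisfies
\[
\pi(G)\le 5\qquad\text{and}\qquad \scc(G)\le 4/3\cdot m+1.
\]
Weak snarks can have arbitrarily large defect, and by
Theorem~\ref{thm:defect} they include all snarks of defect at
most $5$. For the second inequality this range of defects cannot
be enlarged (Corollary~\ref{cor:defect}).

Next we ask when four perfect matchings are enough.
Theorem~\ref{thm:apex} shows that they are enough after an end
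of a non-suppressible edge has been inflated to a triangle. This
generalises \cite[Theorem~5.4]{KMNS}, a key step towards the
characterisation mentioned above. It leads to
Theorem~\ref{thm:char}, which determines the perfect matching
index of the graphs constructed as in that characterisation,
with an arbitrary weak snark in place of $Pg$ and with no
hexagon kept intact. In Theorem~\ref{thm:4cut} we prove that a
cyclically $4$-edge-connected snark has $\pi=4$ if both sides of
some cycle-separating $4$-edge-cut are colourable. This confirms
Conjecture~1 of \cite{KMNS} for critical snarks of cyclic
connectivity~$4$. We do not settle that conjecture in general.

All these covers come from one statement about colourable
graphs, Theorem~\ref{thm:key}. It produces a colouring together
with a circuit that passes through two prescribed edges and
alternates with respect to a colour class. The closest earlier
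work is that of Sun. His Lemma~2.1 in \cite{Sun} is a statement
of the same kind for colourings with two hamiltonian Kempe
circuits, and our fifth perfect matching is obtained as in the
proof of his Lemma~3.1. The step that removes the hamiltonicity
is Lemma~\ref{lem:approach}, in which an alternating circuit is
moved across the graph by Kempe switches.

\textbf{Structure of the paper.} Section~2 fixes the
terminology, and Section~3 compares weak snarks with snarks of
small defect. The main tool is developed in Section~4. It is
applied to perfect matching covers in Sections~5 and~6, and to
cycle covers in Section~7. The last section discusses what
remains open.

\section{Preliminaries}

\noindent Graphs are finite and may have parallel edges. A
\emph{circuit} is a connected $2$-regular subgraph, and a
\emph{cycle} is a subgraph with all degrees even. We treat
subgraphs as sets of edges and write $\sd$ for the symmetric
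difference. Two subgraphs \emph{meet} if they have a common
vertex; otherwise they are \emph{disjoint}. The set of edges
leaving a subgraph $X$ of $G$ is denoted by $\delta_G(X)$. An
edge cut is \emph{cycle-separating} if there is a circuit on
each side of it. A connected graph is \emph{cyclically
$4$-edge-connected} if it has no such cut of size less than $4$.
A snark is \emph{nontrivial} if it is cyclically
$4$-edge-connected and has girth at least $5$. Every snark has
at least ten vertices, and $Pg$ is the only one with exactly
ten. We use the classical fact that each edge of a bridgeless
cubic graph lies in a perfect matching.

A \emph{colouring} always means a proper $3$-edge-colouring. For
a cubic graph we write it as the triple $(M_1,M_2,M_3)$ of its
colour classes. When the colours are regarded as the nonzero
elements of $\Z_2\times\Z_2$, colourings become nowhere-zero
flows. In particular, the colours in an edge cut sum to zero;
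this is the \emph{Parity Lemma}. A circuit of $M_i\cup M_j$,
where $i\ne j$, is an \emph{$(i,j)$-Kempe circuit}. To
\emph{switch} such a circuit $K$ is to replace $M_i$ and $M_j$
with $M_i\sd K$ and $M_j\sd K$.

Let $M$ be a perfect matching. A circuit $K$ is
\emph{$M$-alternating} if its edges lie alternately in $M$ and
outside $M$. Then $M\sd K$ is a perfect matching, and $K$ is
also $(M\sd K)$-alternating.

\begin{lemma}\label{lem:basic}
Let $M$ be a perfect matching of a cubic graph, and let $Y$ and
$K$ be $M$-alternating circuits that meet. Then $Y\sd K$ is a
disjoint union of $(M\sd K)$-alternating circuits, and each of
these circuits contains an edge of $K$.
\end{lemma}

\begin{proof}
The set $Y\sd K$ is the symmetric difference of the perfect
matchings $M\sd Y$ and $M\sd K$, which gives the first claim. At
a common vertex of $Y$ and $K$, both circuits use the edge of
$M$. Hence $Y-K$ is a proper subset of $Y$ and contains no
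circuit. This gives the second claim.
\end{proof}

Let $H$ and $K$ be $2$-connected cubic graphs. To \emph{insert}
$K$ into an edge of $H$, delete this edge and an edge of $K$,
and join the two $2$-valent vertices of $H$ to those of $K$ by
two independent edges. The result is a \emph{$2$-sum}
$H\oplus_2K$. Now let $z$ be a vertex of $K$ with three distinct
neighbours. To \emph{substitute} a vertex $u$ of $H$ with $K-z$,
delete $u$ and attach its three edges to the three neighbours of
$z$ in $K-z$, one to each. For $K=K_4$ this operation
\emph{inflates} $u$ to a triangle, and the result is denoted by
$H^u$. By the Parity Lemma, a graph obtained by either operation
is colourable if and only if both $H$ and $K$ are.

\section{Weak snarks and colouring defect}

\noindent An edge $e=uv$ of a snark $G$ is non-suppressible if
and only if $G$ has a $\Z_2\times\Z_2$-flow that vanishes only
on $e$. Another equivalent condition is that $G-\{u,v\}$ be
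colourable \cite[Proposition~4.2]{NS}. A snark is
\emph{critical} if all its edges are non-suppressible.

We use the following property of the graph $G\sim e$. Call two
edges of a connected colourable cubic graph \emph{separated} if
no Kempe circuit of any colouring contains both of them.

\begin{lemma}\label{lem:separated}
Let $e=uv$ be a non-suppressible edge of a snark $G$, and let
$f$ and $g$ be the edges of $G\sim e$ that arise by suppressing
$u$ and $v$, respectively. Then $f$ and $g$ are distinct and
separated.
\end{lemma}

\begin{proof}
The graph $G\sim e$ is connected because $G$ is bridgeless.
Suppose that a $(1,2)$-Kempe circuit of some colouring contains
$f$ and $g$; this can be arranged, in particular, if $f=g$.
Restoring $u$ and $v$ lengthens this circuit by two and leaves
the other $(1,2)$-Kempe circuits unchanged. Thus $G$ has a
$2$-factor with no odd circuit, and so it is colourable, a
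contradiction.
\end{proof}

If $P$ and $Q$ are perfect matchings of $G$, the characteristic
functions of the $2$-factors $E(G)-P$ and $E(G)-Q$ form a
$\Z_2\times\Z_2$-flow that vanishes exactly on $P\cap Q$. A
snark is therefore weak whenever two of its perfect matchings
have only one edge in common. This is the starting point of the
next proof.

\begin{theorem}\label{thm:defect}
Every snark of colouring defect at most $5$ is weak.
\end{theorem}

\begin{proof}
Let $M_1$, $M_2$, $M_3$ be perfect matchings of a snark $G$ that
leave $k\le5$ edges uncovered. Let $d$ and $t$ be the numbers of
edges covered twice and three times, respectively. Since
$|M_1|+|M_2|+|M_3|=|E(G)|$, we have $k=d+2t$. Following
\cite{S}, we call the subgraph formed by the edges not covered
exactly once the \emph{core}. A vertex of the core is incident
either with one uncovered, one simply covered, and one doubly
covered edge, or with two uncovered edges and a triply covered
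one.

If $t=0$, then $d\le5$, so two of the matchings share at most
one edge, and $G$ is weak.

Suppose that $t=2$. Then $d\le1$ and the core has $4+2d$
vertices. Only the simply covered edges at the ends of a doubly
covered edge can leave the core. As $G$ has more than six
vertices, it follows that $d=1$ and that these two edges form a
cut. They belong to the same matching $M_i$. Hence $G$ is a
$2$-sum of a colourable graph and a bridgeless cubic graph on
six vertices. The latter is colourable as well, which is a
contradiction.

Finally, let $t=1$ and let $\tau$ be the triply covered edge.
Now $d\le3$. We are done if $M_i\cap M_j=\{\tau\}$ for some $i$
and $j$, so we may assume that each pair of matchings shares
exactly one doubly covered edge. Assign to every edge the sum,
in $\Z_2\times\Z_2$, of the indices of the matchings that
contain it. This is a flow. It vanishes exactly on $\tau$ and
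the uncovered edges, and it takes three different values on the
doubly covered edges. Deleting $\tau$ from the core leaves a
$2$-regular graph $C$. Each circuit of $C$ contains a doubly
covered edge, for otherwise its only vertices would be the ends
of $\tau$, and $G$ would have two vertices.

If $C$ is disconnected, each of its circuits misses some nonzero
value. Adding this value along the circuit, for each circuit of
$C$, gives a flow that vanishes only on $\tau$. If $C$ is a
circuit, the ends of $\tau$ divide it into paths $C'$ and $C''$,
where $C''$ contains at most one doubly covered edge. Choose
distinct nonzero values $a$ and $b$ such that $b$ does not occur
on $C''$. Add $a$ along $C'+\tau$ and $b$ along $C''+\tau$. The
new flow can vanish only on the doubly covered edge whose value
was $a$. In both cases $G$ is weak.
\end{proof}

\begin{remark}\label{rem:large}
The defect of a weak snark can be arbitrarily large. Fix an edge
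$e$ of $Pg$ and insert a bipartite cubic graph of girth at least
$\gamma$ into every other edge. The resulting snark has girth at
least $\gamma$, and $e$ remains non-suppressible. The core of
any three perfect matchings contains a circuit, and every vertex
of the core is incident with an uncovered edge. The defect is
thus at least $\gamma/2$.
\end{remark}

\section{Alternating circuits through two edges}

\noindent Separated edges never lie on a common Kempe circuit.
We show in this section that, for a suitable colouring, they do
lie on a common circuit which alternates with respect to a
colour class. The first lemma reroutes one alternating circuit
through a prescribed edge of another.

\begin{lemma}\label{lem:exchange}
Let $M$ be a perfect matching of a cubic graph, and let $Z$ and
$K$ be $M$-alternating circuits that meet. For any edges
$g\in Z-K$ and $h\in K$, the graph $Z\cup K$ contains a circuit
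through $g$ and $h$ which is $M$-alternating or
$(M\sd K)$-alternating.
\end{lemma}

\begin{proof}
Consider the circuits in $Z\cup K$ that contain $g$, meet $K$,
and are $M$-alternating or $(M\sd K)$-alternating; $Z$ is one of
them. Choose such a circuit $Y$ with $|Y-K|$ minimum. By
Lemma~\ref{lem:basic}, the circuit $Y'$ of $Y\sd K$ that
contains $g$ is another of them. Since $Y'-K\subseteq Y-K$,
minimality gives $Y'-K=Y-K$. Any further circuit of $Y\sd K$
would thus be contained in $K$, hence equal to $K$, and would
meet $Y'$. So $Y'=Y\sd K$, and $h$ lies on $Y$ or on $Y'$.
\end{proof}

If $M$ is a colour class and $K$ is a Kempe circuit, then
$M\sd K$ is again a colour class. Lemma~\ref{lem:exchange} can
therefore be applied repeatedly.

\begin{lemma}\label{lem:approach}
Let $f$ and $g$ be separated edges of a connected colourable
cubic graph $H$. Then $H$ has a colouring $(N_1,N_2,N_3)$ with
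$g\in N_1$ and $f\in N_2$, and an $N_1$-alternating circuit $Z$
that contains $g$, does not contain $f$, and meets the
$(1,2)$-Kempe circuit through $f$.
\end{lemma}

\begin{proof}
A colouring $(N_1,N_2,N_3)$ and an $N_1$-alternating circuit $Z$
will be said to form an \emph{admissible pair} if $g\in N_1$,
$f\in N_2$, $g\in Z$, and $f\notin Z$. Admissible pairs exist.
Indeed, take a colouring in which $g$ has colour $1$. If $f$
also has colour $1$, switch the $(1,2)$-Kempe circuit through
$f$, which avoids $g$. If $f$ has colour $3$, interchange the
colours $2$ and $3$. Then let $Z$ be the $(1,2)$-Kempe circuit
through $g$.

Fix an end $w$ of $f$, and choose an admissible pair for which
the distance from $Z$ to $w$ is minimum. If $w$ lies on $Z$, we
are done. Otherwise let $h=xy$ be the first edge of a shortest
path from $Z$ to $w$, with $x$ on $Z$. The edge of $N_1$ at $x$
belongs to $Z$, so $h$ has a colour $j\ne1$. Let $K$ be the
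$(1,j)$-Kempe circuit through $h$. It meets $Z$ in $x$. If
$f\in K$, then $j=2$ and the lemma is proved.

Suppose that $f\notin K$. If $g\in K$, then the colouring and
$K$ form an admissible pair. If $g\notin K$, then
Lemma~\ref{lem:exchange} provides a circuit $Y\subseteq Z\cup K$
through $g$ and $h$ that is $N_1$-alternating or
$(N_1\sd K)$-alternating. In the latter case we switch $K$,
which does not affect the colours of $f$ and $g$. As
$f\notin Y$, we again have an admissible pair. In either case
the new circuit passes through $y$, which is closer to $w$ than
$x$ is. This contradicts our choice.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:key}
Let $f$ and $g$ be separated edges of a connected colourable
cubic graph $H$. Then $H$ has a colouring $(M_1,M_2,M_3)$ with
$f,g\in M_1$ for which one of the following holds, where $K$
denotes the $(1,2)$-Kempe circuit through $f$.
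\begin{enumerate}[{\rm (i)}]
\item Some $M_1$-alternating circuit contains both $f$ and $g$.
\item There are disjoint $M_1$-alternating circuits $A$ and $B$
  with $g\in A$ and $f\in B$ such that $A$ meets $K$, and $f$
  and $g$ lie on the same circuit of $A\sd K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the colouring $(N_1,N_2,N_3)$ from
Lemma~\ref{lem:approach}, and let $K$ be its $(1,2)$-Kempe
circuit through $f$. Among the $N_1$-alternating circuits that
contain $g$, do not contain $f$, and meet $K$, choose a circuit
$Z$ with $|Z-K|$ minimum. Let $(M_1,M_2,M_3)$ be the colouring
obtained by switching $K$. Since $g\notin K$, both $f$ and $g$
belong to $M_1$.

By Lemma~\ref{lem:basic}, $Z\sd K$ is a disjoint union of
$M_1$-alternating circuits, each of which meets $K$. Let $A$ and
$B$ be those that contain $g$ and $f$, respectively. If $A=B$,
then (i) holds. Assume that $A$ and $B$ are disjoint. Then
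$B\ne K$, because $A$ meets $K$. Hence $B$ contains an edge of
$Z-K$, and $A-K$ is a proper subset of $Z-K$.

Now apply Lemma~\ref{lem:basic} to $A$ and $K$. The circuit $Y$
of $A\sd K$ that contains $g$ is $N_1$-alternating and meets
$K$. Moreover, $|Y-K|\le|A-K|<|Z-K|$. By the choice of $Z$, the
circuit $Y$ must contain $f$, and so (ii) holds.
\end{proof}

Switching $K$ in case (ii) gives the following consequence, in
which the colour of $g$ is prescribed but that of $f$ is not.

\begin{corollary}\label{cor:circuit}
Let $f$ and $g$ be separated edges of a connected colourable
cubic graph $H$. Then $H$ has a colouring $(M_1,M_2,M_3)$ with
$g\in M_1$ and an $M_1$-alternating circuit through $f$ and $g$.
\end{corollary}

\section{Perfect matching covers of weak snarks}\label{sec:pm}

\noindent Throughout this section $G$ is a snark with a
non-suppressible edge $e=uv$. We put $H=G\sim e$ and let $f$ and
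$g$ be as in Lemma~\ref{lem:separated}. For $X\subseteq E(H)$,
let $\widehat X\subseteq E(G)$ be obtained from $X$ by replacing
$f$, if present, with its two halves at $u$, and $g$, if
present, with its two halves at $v$. If a perfect matching $N$
of $H$ contains neither $f$ nor $g$, then $N+e$ is a perfect
matching of $G$. Matchings that contain $g$ are dealt with in
the next lemma.

\begin{lemma}\label{lem:split}
Let $N$ be a perfect matching of $H$ with $g\in N$, and let $Y$
be an $N$-alternating circuit through $f$ and $g$. Let $Y_1$ and
$Y_2$ be the two $u$-$v$-paths that form $\widehat Y$. Then
$\widehat N\sd Y_1$ and $\widehat N\sd Y_2$ are perfect
matchings of $G$, and their union is $\widehat N\cup\widehat Y$.
\end{lemma}

\begin{proof}
At each inner vertex of $Y_i$ exactly one of the two edges of
$Y_i$ belongs to $\widehat N$. At $v$ the set $\widehat N$
contains both halves of $g$, at $u$ it contains both halves of
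$f$ or neither, and $Y_i$ contains one half of each. So
$\widehat N\sd Y_i$ has degree $1$ at every vertex. The claim
about the union holds because $Y_1$ and $Y_2$ have no common
edge.
\end{proof}

In the terminology of \cite{KMNS}, the following theorem says
that each end of a non-suppressible edge is an apex.

\begin{theorem}\label{thm:apex}
If $u$ is an end of a non-suppressible edge of a snark $G$, then
$\pi(G^u)=4$.
\end{theorem}

\begin{proof}
As $G^u$ is a snark, it suffices to cover it with four perfect
matchings. A perfect matching of $G$ extends to $G^u$ by adding
the edge of the triangle opposite to its edge at $u$. Matchings
that cover all three edges at $u$ thus extend to matchings that
cover the triangle.

Take a colouring $(M_1,M_2,M_3)$ of $H$ and a circuit $Y$ as in
Corollary~\ref{cor:circuit}. Lemma~\ref{lem:split} gives perfect
matchings $P_1$ and $P_2$ of $G$ that cover $\widehat M_1$ and
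both halves of $f$. If $f\in M_1$, then $P_1$, $P_2$, $M_2+e$,
and $M_3+e$ cover $G$, and their extensions cover $G^u$.

Otherwise we may assume that $f\in M_2$. The perfect matchings
$P_1$, $P_2$, and $M_3+e$ of $G$ cover all three edges at $u$,
and we extend them to $G^u$. The set $\widehat M_2+e$ contains
all three edges at $u$ and exactly one edge at any other vertex
of $G$, so it is a perfect matching of $G^u$. These four
matchings cover $G^u$.
\end{proof}

\begin{remark}
In a snark of defect $3$, the core of three optimal perfect
matchings is a hexagon, and each of its three doubly covered
edges is the only common edge of two of the matchings. If the
hexagon meets a triangle $T$, one of these edges leaves $T$
\cite[Lemma~3.2]{KMNS}, and it is non-suppressible in the snark
obtained by contracting $T$. Thus Theorem~\ref{thm:apex}
contains \cite[Theorem~5.4]{KMNS}.
\end{remark}

To cover $G$ itself we need the full strength of
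Theorem~\ref{thm:key}.

\begin{theorem}\label{thm:berge}
Every weak snark can be covered with five perfect matchings.
\end{theorem}

\begin{proof}
Take a colouring $(M_1,M_2,M_3)$ of $H$ and the Kempe circuit
$K$ as in Theorem~\ref{thm:key}. Since $f,g\in M_1$, the sets
$M_2+e$ and $M_3+e$ are perfect matchings of $G$. It remains to
cover $\widehat M_1$ with three perfect matchings. In case (i)
two are enough, by Lemma~\ref{lem:split}. Assume that (ii)
holds, with circuits $A$ and $B$.

Put $N=M_1\sd K$. Then $g\in N$, and $A\sd K$ is a disjoint
union of $N$-alternating circuits. Let $Y$ be the one through
$f$ and $g$, let $Y_1$ and $Y_2$ be the two $u$-$v$-paths of
$\widehat Y$, and let $Y_0$ be the union of the other circuits
of $A\sd K$. Lemma~\ref{lem:split}, applied to $N\sd Y_0$ and to
$N$, shows that
\[
P_1=\widehat N\sd Y_0\sd Y_1
\qquad\text{and}\qquad
P_2=\widehat N\sd Y_2
\]
are perfect matchings of $G$. As $Y_0$, $Y_1$, and $Y_2$ are
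edge-disjoint, $P_1\cup P_2$ contains $\widehat N$ and all edges
of $Y_0\cup Y_1\cup Y_2$. An edge of $M_1$ outside $K$ lies in
$N$, and an edge of $K$ outside $A$ lies in $A\sd K$. Hence
every edge of $\widehat M_1$ not covered by $P_1\cup P_2$
belongs to
\[
W=M_1\cap K\cap A.
\]
Note that $W$ contains neither $f$ nor $g$. We finish by finding
a perfect matching of $G$ that contains $W$.

Let $L$ be the $(1,2)$-Kempe circuit through $g$. It is disjoint
from $K$, while $B$ is disjoint from $A$. So no edge of $W$ lies
on $B$ or on $L$.

If $B$ and $L$ are disjoint, then $M_1\sd B\sd L$ is a perfect
matching of $H$ that contains $W$ and avoids $f$ and $g$. Adding
$e$ gives the required matching.

If $B$ meets $L$, follow $\widehat B$ from $u$ in either
direction up to the first vertex $x$ that lies on $L$. The edge
by which we reach $x$ is not in $\widehat M_1$, because the edge
of $M_1$ at $x$ belongs to $L$. Leave $x$ along its edge in
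$\widehat M_1$ and follow $\widehat L$ until $v$. We have traced
a $u$-$v$-path $R$ that begins with a half of $f$, ends with a
half of $g$, and has exactly one edge of $\widehat M_1$ at each
inner vertex. Since $\widehat M_1$ has degree $2$ at $u$ and at
$v$, the set $\widehat M_1\sd R$ is a perfect matching of $G$.
It contains $W$, because $R\subseteq\widehat B\cup\widehat L$.
\end{proof}

\section{Snarks with perfect matching index 4 and 5}

\noindent By Theorem~\ref{thm:berge}, the perfect matching index
of a weak snark is $4$ or $5$. In this section we distinguish
the two values for two families of snarks.

The first family generalises the construction in
\cite[Theorem~6.10]{KMNS}. Call the substitution of a vertex
with $K-z$ \emph{tight} if deleting $z$ and its three neighbours
from $K$ leaves a graph with no perfect matching. Tight
substitutions are the correct substitutions with quasi-bipartite
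graphs of \cite{KMNS}; see Lemma~6.7 there. The argument below
is essentially that of \cite[Theorems~6.8 and~6.9]{KMNS}, and it
applies to every weak snark thanks to Theorems~\ref{thm:apex}
and~\ref{thm:berge}.

\begin{theorem}\label{thm:char}
Let $G$ be obtained from a weak snark $H$ by the following
operations:
\begin{itemize}
\item[{\rm (O1)}] inserting colourable cubic graphs into any
  number of edges of $H$;
\item[{\rm (O2)}] substituting any number of vertices of $H$,
  each incident with a non-suppressible edge of $H$, with
  vertex-deleted colourable cubic graphs.
\end{itemize}
If $\pi(H)=5$ and all the substitutions are tight, then
$\pi(G)=5$. In all other cases $\pi(G)=4$.
\end{theorem}

\begin{proof}
The graph $G$ is a snark, so $\pi(G)\ge4$. The operations can be
performed in any order, and none of them increases the perfect
matching index. Indeed, for a substitution with $K-z$, extend
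each matching of a cover by the colour class of $K$ that
corresponds to its edge at the substituted vertex; all three
classes get used. For an insertion of $K$ into an edge $a$, let
the deleted edge of $K$ have colour $1$. Extend the matchings
that contain $a$ by the class $1$. At least two matchings of the
cover avoid $a$, and we extend these by the classes $2$ and $3$,
using both. Therefore $\pi(G)\le\pi(H)\le5$, and we may assume
that $\pi(H)=5$.

Suppose that all substitutions are tight. A perfect matching of
$G$ contains an odd number of the three edges leaving a
substituted graph, and by tightness it contains exactly one. It
also contains both or neither of the two edges leaving an
inserted graph. It thus induces a perfect matching of $H$, and a
cover of $G$ induces a cover of $H$. Hence $\pi(G)=5$.

Suppose now that the substitution of $u$ with $K-z$ is not
tight. By Theorem~\ref{thm:apex}, four perfect matchings
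$P_1,\dots,P_4$ cover $H^u$. They do not all induce perfect
matchings of $H$, so one of them, say $P_4$, contains all three
edges leaving the triangle. The triangle is then covered by
$P_1$, $P_2$, and $P_3$, so each of these contains exactly one
edge leaving it, and these three edges are distinct. Replace the
triangle with $K-z$. Extend $P_1$, $P_2$, and $P_3$ by the three
colour classes of $K$, and $P_4$ by a perfect matching of the
graph obtained from $K$ by deleting $z$ and its neighbours. This
gives a cover with four perfect matchings. The remaining
operations do not increase the index, so $\pi(G)=4$.
\end{proof}

If $H$ is critical, and in particular if $H=Pg$, operation (O2)
may be applied to every vertex.

The second family consists of cyclically $4$-edge-connected
snarks. Here we apply Corollary~\ref{cor:circuit} to one side of
an edge cut. The Claim in the proof is obtained by the method of
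\cite[Section~4]{KMNS-Berge}.

\begin{theorem}\label{thm:4cut}
Let $G$ be a cyclically $4$-edge-connected snark with a
cycle-separating $4$-edge-cut $S$. If both components of $G-S$
are colourable, then $\pi(G)=4$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be the components of $G-S$. Being a smallest
cycle-separating cut, $S$ consists of independent edges, so a
colouring of either component extends uniquely to $S$. By the
Parity Lemma, the colours on $S$ are of type $1111$, $1122$,
$1212$, or $1221$, up to a permutation of colours. In a
colouring of $A\cup S$ that uses only the colours $1$ and $2$ on
$S$, the paths coloured $1$ and $2$ join the edges of $S$ in two
pairs. Interchanging the colours on one of these paths changes
the type. So $A$ admits at least two types, and so does $B$. No
type is admitted by both, since $G$ is a snark. We may therefore
choose the notation $S=\{a_1,a_2,b_1,b_2\}$ so that, in this
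order of edges, $A$ admits exactly the types $1111$ and $1122$,
and $B$ admits exactly $1212$ and $1221$. Let $x_i$ and $y_i$ be
the ends of $a_i$ and $b_i$ in $B$, respectively.

\medskip\noindent
Claim. \emph{The graph $D=B-\{x_1,x_2\}$ has a perfect
matching.}

\medskip\noindent
\emph{Proof of Claim.} The order of $D$ is even, and
$|\delta_G(D)|\le6$. If the claim fails, Tutte's theorem gives a
set $T\subseteq V(D)$ such that $D-T$ has at least $|T|+2$ odd
components. At least three edges of $G$ leave each of them, and
each such edge ends in $T$ or belongs to $\delta_G(D)$. There
are at most $3|T|+6$ edges of these two kinds, so all the
estimates are exact. In particular, $x_1$ and $x_2$ are not
adjacent, there are exactly $|T|+2$ odd components, exactly
three edges leave each of them, and every edge that is incident
with $T$ or lies in $\delta_G(D)$ leaves one of them.
Consequently $D-T$ has no even component. Since $G$ is
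cyclically $4$-edge-connected, every odd component is a single
vertex. Thus $B$ is bipartite with two classes of equal size,
one of which is $T\cup\{x_1,x_2\}$, while the other contains
$y_1$ and $y_2$.

The cubic graph $B'=B+x_1x_2+y_1y_2$ is bridgeless, for a bridge
of $B'$ would give a bridge or a cycle-separating $3$-edge-cut
of $G$. Take a perfect matching of $B'$ that contains the new
edge $x_1x_2$. As the two classes have equal size, it also
contains $y_1y_2$. Its complement is a $2$-factor of the
bipartite graph $B$ and has only even circuits. Hence $B$ admits
the type $1111$, a contradiction. The claim is proved.

\medskip

Form a cubic graph $H$ from $A$ by adding an edge $f$ between
the ends of $a_1$ and $a_2$, and an edge $g$ between the ends of
$b_1$ and $b_2$. Then $H$ is connected and colourable. The edges
$f$ and $g$ are separated. Indeed, a Kempe circuit through both
would split into two paths of $A\cup S$, and interchanging the
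colours on one of them would give $a_1$ and $a_2$ different
colours.

Take a colouring $(M_1,M_2,M_3)$ of $H$ and a circuit $Y$ as in
Corollary~\ref{cor:circuit}. For $X\subseteq E(H)$, let
$\widehat X$ now arise by replacing $f$ with $\{a_1,a_2\}$ and
$g$ with $\{b_1,b_2\}$. Then $\widehat Y$ consists of two paths
$Y_1$ and $Y_2$. After interchanging $b_1$ and $b_2$ if
necessary, $Y_i$ begins with $a_i$ and ends with $b_i$. Each of
the sets $P_i=\widehat M_1\sd Y_i$ covers every vertex of $A$
exactly once, and $P_1\cup P_2\supseteq\widehat M_1$. We may
assume that $f\notin M_3$, so that $M_3$ avoids $S$.

If $f\in M_1$, then $P_1\cap S=\{a_2,b_2\}$ and
$P_2\cap S=\{a_1,b_1\}$. If $f\in M_2$, then
$P_1\cap S=\{a_1,b_2\}$ and $P_2\cap S=\{a_2,b_1\}$. In both
cases $B\cup S$ has a colouring with classes $N_1$, $N_2$, $N_3$
such that $N_1\cap S=P_1\cap S$, $N_2\cap S=P_2\cap S$, and
$N_3\cap S=\emptyset$. The sets
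\[
P_1\cup N_1,\qquad P_2\cup N_2,\qquad M_3\cup N_3
\]
are perfect matchings of $G$, and they cover all edges outside
$\widehat M_2$. It remains to extend $\widehat M_2$ to a perfect
matching of $G$. If $f\in M_1$, we add $N_3$. If $f\in M_2$,
then $\widehat M_2\cap S=\{a_1,a_2\}$, and we add the matching
provided by the Claim.
\end{proof}

If one side of the cut contains a non-suppressible edge, the
other side is colourable. This gives the following case of
Conjecture~1 of \cite{KMNS}.

\begin{corollary}\label{cor:critical}
If a cyclically $4$-edge-connected snark has a non-suppressible
edge on each side of some cycle-separating $4$-edge-cut, then
its perfect matching index is $4$. In particular, this holds for
every critical snark of cyclic connectivity $4$.
\end{corollary}

\section{Short cycle covers of weak snarks}

\noindent A \emph{$5$-cycle double cover} is a list of five
cycles such that each edge belongs to exactly two of them. Weak
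snarks are known to have such covers \cite{HK}, and the
construction of a double cover from a circuit through the two
suppressed vertices is classical (compare \cite{J}). When this
circuit is alternating, one member of the cover turns out to be
almost spanning.

\begin{theorem}\label{thm:scc}
Let $G$ be a snark with $m$ edges, and let $u$ be an end of a
non-suppressible edge. Then $G$ has a $5$-cycle double cover in
which one cycle passes through every vertex except possibly $u$.
Consequently, $G$ can be covered with four cycles of total
length at most $4/3\cdot m+1$.
\end{theorem}

\begin{proof}
We return to the notation of Section~\ref{sec:pm}. Take a
colouring $(M_1,M_2,M_3)$ of $H=G\sim e$ and a circuit $Y$ as in
Corollary~\ref{cor:circuit}, and let $Y_1$ and $Y_2$ be the two
$u$-$v$-paths of $\widehat Y$. For $i\in\{1,2,3\}$ put
$F_i=E(H)-M_i$. Consider the cycles
\[
Y_1+e,\qquad Y_2+e,\qquad
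C_i=\widehat F_i\sd\widehat Y\quad(i=1,2,3).
\]
The edge $e$ lies in the first two of them and in no other. Any
other edge of $G$ belongs to exactly two of the cycles
$\widehat F_i$. If it is not on $\widehat Y$, it lies in two of
the $C_i$ and in neither path. If it is on $\widehat Y$, it lies
in one of the $C_i$ and in one of the two paths. So we have a
$5$-cycle double cover.

The set $F_1\sd Y$ is the complement in $H$ of the perfect
matching $M_1\sd Y$. It is thus a $2$-factor of $H$, and it
contains $g$ because $g\in M_1\cap Y$. Hence $C_1$ passes
through all vertices of $G$ except possibly $u$, and
$|C_1|\ge 2/3\cdot m-1$. The other four cycles still cover $G$,
and their total length is $2m-|C_1|\le4/3\cdot m+1$.
\end{proof}

Every snark other than $Pg$ has more than $15$ edges. The next
statement follows at once. It verifies for weak snarks both the
$7/5$-conjecture and Conjecture~2 of \cite{KMNS}, according to
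which $Pg$ is the only cyclically $4$-edge-connected cubic graph
that attains the ratio $7/5$.

\begin{corollary}
Every weak snark $G$ with $m$ edges has $\scc(G)\le7/5\cdot m$,
with equality only for the Petersen graph.
\end{corollary}

Finally, we return to the colouring defect.

\begin{corollary}\label{cor:defect}
Every snark $G$ with $m$ edges and $\df{G}\le5$ satisfies
$\pi(G)\le5$ and $\scc(G)\le4/3\cdot m+1$. The latter inequality
fails for a snark of defect $6$.
\end{corollary}

\begin{proof}
The first statement combines Theorems~\ref{thm:defect},
\ref{thm:berge}, and~\ref{thm:scc}. For the second, let
$G=Pg\oplus_2Pg$, so that $m=30$. A cycle of $G$ contains both
edges of the $2$-edge-cut or neither. A cycle cover of $G$
therefore splits into cycle covers of the two copies of $Pg$,
and its length is the sum of their lengths. Hence
$\scc(G)\ge42=4/3\cdot m+2$, and $\df{G}\ge6$ by the first
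statement. On the other hand, each copy of $Pg$ has three
perfect matchings that miss three edges and cover the deleted
edge exactly once. These combine into three perfect matchings of
$G$ that miss six edges.
\end{proof}

\section{Concluding remarks}

\subsection{}
Of the $64\,326\,024$ nontrivial snarks with at most $36$
vertices, only $32$ are strong \cite{BGHM}.
Theorems~\ref{thm:berge} and~\ref{thm:scc} apply to all the
others. For comparison, the hypothesis of
\cite[Theorem~7.3]{KMNS} fails for $621$ of these snarks.

\subsection{}
Conjecture~1 of \cite{KMNS} remains open. Our results show that
a counterexample would have perfect matching index exactly $5$,
and that inflating either end of any of its non-suppressible
edges would lower the index to $4$. It could not satisfy the
hypothesis of Theorem~\ref{thm:4cut}, and
Theorem~\ref{thm:key}(i) would fail for every colouring of
$G\sim e$ and every non-suppressible edge $e$.

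Even a proof of the conjecture would not reduce all weak snarks
of index $5$ to a single Petersen graph and colourable graphs.
Let $a$, $b$, $p$, $q$ be the vertices of $K_4$, and substitute
each of $a$ and $b$ with a vertex-deleted Petersen graph. The
edge corresponding to $ab$ is non-suppressible in the resulting
snark. Suppose that four perfect matchings cover this snark. As
$\pi(Pg)=5$, each of the two $3$-edge-cuts created by the
substitutions is contained in one of the matchings. No edge is
covered more than twice, so all edges of these cuts are doubly
covered. This is impossible, because two of them meet at $p$.

\subsection{}
A weak snark has a $2$-factor with exactly two odd circuits
which are joined by an edge. Without the joining edge,
Theorem~\ref{thm:scc} is false: the graph $Pg\oplus_2Pg$ has a
$2$-factor consisting of two pentagons and a circuit of length
$10$. We do not know whether Theorem~\ref{thm:berge} extends to
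all bridgeless cubic graphs having a $2$-factor with two odd
circuits. The best bound known to us for that class is still
the bound $11$ of Sun and Wang~\cite{SW}.

\begin{thebibliography}{99}
\frenchspacing

\bibitem{AT} N. Alon, M. Tarsi, \emph{Covering multigraphs by
  simple circuits}, SIAM J. Algebraic Discrete Methods
  \textbf{6} (1985), 345--350.

\bibitem{BGHM} G. Brinkmann, J. Goedgebeur, J. H\"agglund,
  K. Markstr\"om, \emph{Generation and properties of snarks},
  J. Combin. Theory Ser. B \textbf{103} (2013), 468--488.

\bibitem{GJMMMU} J. Goedgebeur, J. Jooken, E. M\'a\v{c}ajov\'a,
  D. Mattiolo, G. Mazzuoccolo, N. Ulyanov, \emph{Disproving the
  Petersen Coloring Conjecture: theoretical analysis and an
  infinite family of counterexamples}, arXiv:2608.10028.

\bibitem{HK} A. Huck, M. Kochol, \emph{Five cycle double covers
  of some cubic graphs}, J. Combin. Theory Ser. B \textbf{64}
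  (1995), 119--125.

\bibitem{J} F. Jaeger, \emph{A survey of the cycle double cover
  conjecture}, North-Holland Math. Stud. \textbf{115} (1985),
  1--12.

\bibitem{KMNS-Berge} J. Karab\'a\v{s}, E. M\'a\v{c}ajov\'a,
  R. Nedela, M. \v{S}koviera, \emph{Berge's conjecture for cubic
  graphs with small colouring defect}, arXiv:2210.13234.

\bibitem{KMNS} J. Karab\'a\v{s}, E. M\'a\v{c}ajov\'a, R. Nedela,
  M. \v{S}koviera, \emph{Cubic graphs of colouring defect $3$
  and conjectures of Berge and Alon-Tarsi}, arXiv:2505.17569.

\bibitem{LHLZ} S. Liu, R.-X. Hao, R. Luo, C.-Q. Zhang,
  \emph{Five-cycle double cover and shortest cycle cover},
  J. Graph Theory \textbf{108} (2025), 39--49.

\bibitem{NS} R. Nedela, M. \v{S}koviera, \emph{Decompositions
  and reductions of snarks}, J. Graph Theory \textbf{22} (1996),
  253--279.

\bibitem{P} B. Putman, \emph{A 112-vertex counterexample to the
  Petersen Coloring Conjecture}, arXiv:2608.10012.

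\bibitem{S} E. Steffen, \emph{$1$-Factor and cycle covers of
  cubic graphs}, J. Graph Theory \textbf{78} (2015), 195--206.

\bibitem{Sun} W. Sun, \emph{Covering a cubic graph by 5 perfect
  matchings}, arXiv:1601.03248.

\bibitem{SW} W. Sun, F. Wang, \emph{Perfect matching covers of
  cubic graphs of oddness 2}, Electron. J. Combin. \textbf{26}
  (2019), \#P1.42.

\end{thebibliography}

\end{document}
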